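\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\subjclass[2010]{16T25, 20F18, 20M07}
\keywords{Yang--Baxter equation, structure monoid, Malcev nilpotent semigroup, left non-degenerate solution, multipermutation solution, rack}

\begin{document}

\title[Malcev nilpotency of structure monoids]
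{Malcev nilpotency of Yang--Baxter structure monoids beyond the finite non-degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ced\'o, Jespers, Kubat, Van Antwerpen and Verwimp determined when a finite bijective, left and right
non-degenerate set-theoretic solution $(X,r)$ of the Yang--Baxter equation has a Malcev nilpotent structure
monoid $M(X,r)$. We solve this problem for finite solutions having any one of these three properties.
Moreover, nilpotency can be tested on one explicit finite quotient of $M(X,r)$, and so it is decidable.
A solution with four elements shows that finite quotients do not suffice if all three properties are dropped.

For multipermutation solutions, and more generally for solutions with a nilpotent derived rack, we remove
the finiteness assumption and reduce the criterion to a condition on pairs of elements of $X$. We also
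bound the nilpotency class, optimally up to an additive logarithmic term.
\end{abstract}

\maketitle

\section*{Introduction}

A set-theoretic solution of the Yang--Baxter equation, a notion going back to Drinfeld \cite{Dr}, is a
non-empty set $X$ with a map
\[r\colon X^2\to X^2\colon(x,y)\mapsto(\lambda_x(y),\rho_y(x))\]
such that $r_1r_2r_1=r_2r_1r_2$ on $X^3$. Here $r_i$ applies $r$ to the coordinates $i$ and $i+1$.
The solution is left (right) non-degenerate if every $\lambda_x$ (every $\rho_x$) is bijective, and
non-degenerate if both hold. It is bijective, or involutive, if $r$ is so. Since \cite{GIV,ESS},
solutions have been studied through the structure monoid
\[M=M(X,r)=\langle X\mid x\circ y=\lambda_x(y)\circ\rho_y(x)\text{ for }x,y\in X\rangle\]
and the structure group $G=G(X,r)$, which has the same presentation.

Nilpotency of these objects is restrictive. Ced\'o, Gateva-Ivanova and Smoktunowicz \cite{CGS} showed that
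a finite involutive non-degenerate solution with nilpotent $G$ is trivial. Ced\'o, Jespers, Kubat,
Van Antwerpen and Verwimp \cite[Theorem 3.7]{Nil} proved that, for a finite bijective non-degenerate
solution, $M$ is Malcev nilpotent precisely when its cancellative subsemigroups are nilpotent and a
certain configuration (NC) of subsets of $X$ does not occur. They construct an ideal chain in $M$ and apply
a theorem of Jespers and Riley \cite{JR} on linear semigroups. They make the criterion explicit for finite
multipermutation solutions of level one \cite[Proposition 3.10]{Nil}. Colazzo, Jespers, Kubat and
Van Antwerpen \cite{CJKV} later studied such ideal chains for finite left non-degenerate solutions, in
connection with the Noetherian property.

We improve \cite[Theorem 3.7]{Nil} in two directions. The first main result, Theorem~\ref{thm:finite}, covers
all finite left non-degenerate solutions. The earlier criterion is false in this generality, and we find
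the missing condition. We also show that $M$ is nilpotent if and only if an explicit finite quotient
$\ov M$ is nilpotent. It follows that nilpotency is decidable for all finite solutions that are left
non-degenerate, right non-degenerate \emph{or} bijective. Example~\ref{ex:plactic} shows that the reduction
to finite quotients fails for arbitrary finite solutions, for which we do not obtain a criterion.

The second main result, Theorem~\ref{thm:infinite}, allows $X$ to be infinite. For a left non-degenerate
solution put \[\sigma_y(x)=\lambda_y(\rho_{\lambda_x^{-1}(y)}(x)).\]
Suppose that the maps $\sigma_y$ are permutations generating a nilpotent group, of class $c$ say. This is
so, with $c\leq m$, for every multipermutation solution of level $m$. We prove that $M$ is Malcev nilpotent
if and only if, for all $x,y\in X$, the element $\lambda_x(y)$ lies in the orbit of $y$ under the group
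generated by $\sigma_x$ and $\sigma_y$. In that case the class of $M$ is at most
\[c+1+\lceil\log_2(c+1)\rceil,\]
whereas no bound below $c+1$ is possible. Along the way we remove the multipermutation hypothesis from
\cite[Proposition 4.17]{Nil}, and both this hypothesis and finiteness from \cite[Corollary 4.18]{Nil}.

Section~\ref{sec1} fixes the notation. The monoid $\ov M$ is constructed in Section~\ref{sec2}, and
Section~\ref{sec3} contains the results on finite solutions. Section~\ref{sec4}, which depends only on
Section~\ref{sec1}, treats solutions of arbitrary cardinality.

\section{Preliminaries}\label{sec1}

\begin{convention}
	A solution is not assumed to be finite, bijective or non-degenerate unless this is stated.
\end{convention}

We write $\gr(B)$ for the subgroup generated by a subset $B$ of a group, and $\gamma_k(H)$ for the terms
of the lower central series of a group $H=\gamma_1(H)$.

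A \emph{Malcev sequence} in a semigroup $T$ is given by $x_0,y_0\in T$, by $z_1,z_2,\dotsc\in T^1$ and by
\[x_{i+1}=x_iz_{i+1}y_i,\qquad y_{i+1}=y_iz_{i+1}x_i.\]
One calls $T$ (Malcev) nilpotent of class at most $n$ if $x_n=y_n$ in every Malcev sequence. This property
passes to subsemigroups, homomorphic images and the opposite semigroup. A left or right zero semigroup with
two elements is not nilpotent. By \cite{Mal,NT}, for groups one recovers the usual notions of nilpotency
and class, and a nilpotent subsemigroup of a group generates a nilpotent subgroup.

In the rest of this section $(X,r)$ is left non-degenerate. Its derived monoid is
\[A=\langle X\mid x+y=y+\sigma_y(x)\text{ for }x,y\in X\rangle.\]
By \cite[Proposition 3.2]{CJV} and \cite[Proposition 2.11]{CJVV}, the sets $M$ and $A$ can be identified by
a length preserving bijection fixing $X$, in such a way that the following holds. Each $a\in A$ determines
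an automorphism $\lambda_a$ and an endomorphism $\sigma_a$ of $(A,+)$. They map $X$ into $X$, they extend
the given maps when $a\in X$, and
\begin{alignat}{2}
	a\circ b&=a+\lambda_a(b),\qquad & \lambda_{a\circ b}&=\lambda_a\lambda_b,\label{eq:lambda}\\
	a+b&=b+\sigma_b(a),\qquad & \sigma_{a+b}&=\sigma_b\sigma_a,\label{eq:sigma}\\
	\lambda_a\sigma_b&=\sigma_{\lambda_a(b)}\lambda_a,\qquad & \sigma_a\sigma_b&=\sigma_{\sigma_a(b)}\sigma_a.\label{eq:conj}
\end{alignat}
Since $r$ is conjugate to the map $(x,y)\mapsto(y,\sigma_y(x))$, it is bijective if and only if all
$\sigma_x$ are bijective, and involutive if and only if all $\sigma_x=\id$. We write $ka$ for powers in $A$
and $a^k$ for powers in $M$. Words representing an element are read additively.

Write $a\mid b$ if $b\in a+A$. By \eqref{eq:sigma} we have $A+a+A=a+A$. Hence each summand of a sum divides
it, and
\begin{equation}\label{eq:div}
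	a\mid b\text{ and }a'\mid b'\quad\text{imply}\quad a+a'\mid b+b'.
\end{equation}

Call $Y\subseteq X$ \emph{closed} if, for all $y\in Y$ and $x\in X$, we have $\sigma_y(x)\in Y$ exactly when
$x\in Y$. (The complements of such sets appear in \cite{CJKV}.) Intersections of closed sets are closed, and
each $\lambda_a$ permutes the closed sets. Let $Y$ be closed and let $A_Y$ be the submonoid of $A$ it generates.
If one side of a defining relation of $A$ has its letters in $Y$, then so has the other. So every word
representing an element of $A_Y$ has all its letters in $Y$. The \emph{support} $\supp(a)$ is the smallest
closed set $Y$ with $a\in A_Y$.

Let $\Omega(Y)$ be the set of classes $[y]$ of the equivalence relation on $Y$ generated by the pairs
$(x,\sigma_y(x))$ with $x,y\in Y$. The rule $y\mapsto[y]$ defines an additive map $\deg_Y$ from $A_Y$ to the
free abelian group $\Z^{(\Omega(Y))}$. The set
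\[M_Y=\{a\in A_Y:\lambda_a(Y)=Y\}\]
is a submonoid of $M$. For $a\in M_Y$ the map $\lambda_a$ induces a permutation $\pi_a$ of $\Omega(Y)$, and
\eqref{eq:lambda} gives a homomorphism
\[\psi_Y\colon M_Y\to\Z^{(\Omega(Y))}\rtimes\Sym(\Omega(Y))\colon a\mapsto(\deg_Y(a),\pi_a).\]

Finally, for a Malcev sequence in $M$ put $w_i=\lambda_{x_i}(z_{i+1})$ and $\phi_i=\lambda_{x_i\circ z_{i+1}}$.
If $\lambda_{x_i}=\lambda_{y_i}$, then
\begin{equation}\label{eq:malcev}
	x_{i+1}=x_i+w_i+\phi_i(y_i),\qquad y_{i+1}=y_i+w_i+\phi_i(x_i).
\end{equation}

\section{A finite quotient of $M(X,r)$}\label{sec2}

In this section $(X,r)$ is finite and left non-degenerate. Then $\Lambda=\{\lambda_a:a\in M\}$ is a finite
group. Since $\lambda_{a+b}=\lambda_a\lambda_{\lambda_a^{-1}(b)}$, the rule $\lambda_a\cdot b=\lambda_{a+b}$
defines a right action of $A$ on the set $\Lambda$. Fix $d\geq1$ such that
\begin{equation}\label{eq:d}
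	\sigma_{2dx}=\sigma_{dx}\quad\text{and}\quad\lambda_{a+2dx}=\lambda_{a+dx}\qquad\text{for all }x\in X,\ a\in A.
\end{equation}
For instance $d=(|X|!)!$ will do, because $f^{n!}$ is idempotent for every self-map $f$ of a set with at
most $n$ elements.

Let $\equiv$ be the congruence on $(A,+)$ generated by
\[dx\equiv 7dx\qquad(x\in X).\]
Congruent elements have the same $\lambda$-map, the same $\sigma$-map and the same support, and each
$\lambda_a$ preserves $\equiv$. So $\equiv$ also is a congruence on $(M,\circ)$. We put
\[\ov M=M/{\equiv}\]
and denote the class of $a$ by $\ov a$. By \eqref{eq:div}, an element of length at least $7d|X|$ is
divisible by some $7dx$, and hence it is congruent to a shorter element. Thus $\ov M$ is finite.
The construction is modelled on the finite quotients of structure groups due to Dehornoy \cite{De} and
to Lebed and Vendramin \cite{LV}. The period $6d$ is chosen for the sake of Lemma~\ref{lem:orbits}.

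\begin{lemma}\label{lem:deep}
	Let $Y$ be closed and $w\in A_Y$. There exists $N$ such that $w$ divides every sum of at least $N$
	elements with support $Y$.
	\begin{proof}
		Let $B\subseteq Y$ be such that $Y$ is the smallest closed set containing $B$, and let $b$ be the sum
		of the elements of $B$ in some order. Let $D$ be the set of letters dividing a multiple of $b$.
		The relations $x+y=y+\sigma_y(x)$ and \eqref{eq:div} show that $D$ is closed. So $Y\subseteq D$, and
		$w\mid mb$ for some $m$. By \eqref{eq:div}, $mb$ divides every sum in which at least $m|B|$ summands
		are represented by words whose set of letters is $B$. There are finitely many sets $B$, so the
		pigeonhole principle gives $N$.
	\end{proof}
\end{lemma}

The next lemma says that, apart from degrees, $\ov M$ loses no information on sufficiently divisible elements.
It is analogous to the Conway--Parker stabilization of braid orbits \cite[Appendix]{FV}.

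\begin{lemma}\label{lem:separate}
	For each closed set $Y$ there exists $w_Y\in A_Y$ with the following property. If $a,b\in A_Y$ are
	divisible by $w_Y$, $a\equiv b$ and $\deg_Y(a)=\deg_Y(b)$, then $a=b$.
	\begin{proof}
		We may assume that $Y\ne\varnothing$. Let $I$ be the set of $a\in A_Y$ for which $|\sigma_a(Y)|$ is
		minimal. It is an ideal of $A_Y$ and a union of $\equiv$-classes. Let $a\in I$ and $x,y\in Y$.
		By \eqref{eq:conj}, $\sigma_{\sigma_a(y)}$ maps $\sigma_a(Y)$ onto its subset $\sigma_{y+a}(Y)$.
		By minimality it permutes $\sigma_a(Y)$, and by \eqref{eq:d} its $d$-th power is the identity there.
		Hence $d\sigma_a(y)$ commutes with $\sigma_a(x)$, and
		\begin{equation}\label{eq:commute}
			x+dy+a=a+\sigma_a(x+dy)=a+\sigma_a(dy+x)=dy+x+a.
		\end{equation}
		In particular, the maps $L_y\colon I\to I\colon a\mapsto dy+a$, for $y\in Y$, commute. Let $L$ be their
		product. By \eqref{eq:sigma} and \eqref{eq:commute},
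		\[L_y(x+a)=x+d\sigma_x(y)+a=L_{\sigma_x(y)}(x+a).\]
		We have $L(I)\subseteq x+I$ for every $x\in Y$. So the restriction of $L_y$ to $L(I)$ depends only on $[y]$.

		The maps $L_y$ make the rational vector space with basis $I$ a module over a polynomial ring in $|Y|$
		variables. This module is finitely generated. Indeed, if $a\in I$ has length at least $2d|Y|$, then
		$a=2dy+a'=L_y(dy+a')$ for some $y\in Y$, and $dy+a'\in I$ by \eqref{eq:d}. So the module is Noetherian,
		and $L^k$ and $L^{k+1}$ have the same kernel for some $k\geq1$. Therefore $L$, and hence every $L_y$,
		maps $J=L^k(I)$ injectively into itself. Choose any $w_Y\in J$. Note that $w_Y+A_Y\subseteq J$.

		Now let $a,b$ be as in the statement, so that $a,b\in J$. By \eqref{eq:sigma} and \eqref{eq:d},
		\[p+7dy+q=7dy+\sigma_{dy}(p)+q=6dy+(p+dy+q)\]
		for all $p,q\in A$. Thus, in each elementary step of a derivation of $a\equiv b$, one element is the
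		image of the other under some $L_y^6$. It follows that $P(a)=Q(b)$ for certain products $P,Q$ of maps
		$L_y$. As $\deg_Y(a)=\deg_Y(b)$, the products $P$ and $Q$ have equally many factors from each class
		in $\Omega(Y)$. So they agree on $J$, where they are injective. Hence $a=b$.
	\end{proof}
\end{lemma}

\begin{lemma}\label{lem:orbits}
	Assume that $\ov M$ is nilpotent. If $a\in M_Y$ has support $Y$, then $\pi_a=\id$.
	\begin{proof}
		Put $\Omega=\Omega(Y)$. Reducing $\psi_Y$ modulo $6d$ gives a homomorphism that is constant on
		$\equiv$-classes. So its image $\Gamma\subseteq(\Z/6d\Z)^\Omega\rtimes\Sym(\Omega)$ is a finite
		nilpotent group. The element $a^k=a+\lambda_a(a)+\dotsb+\lambda_a^{k-1}(a)$ is a sum of $k$ elements
		with support $Y$. By Lemma~\ref{lem:deep}, some power $s$ of $a$ satisfies $\lambda_s=\id$ and $dy\mid s$
		for all $y\in Y$. Then $\lambda_{dy+s}=\id$ by \eqref{eq:d}. Comparing the images of $dy+s$ and $s$,
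		we see that $\Gamma$ contains the normal subgroup
		\[(d\Z/6d\Z)^\Omega\cong(\Z/2\Z)^\Omega\times(\Z/3\Z)^\Omega.\]
		The image of $a$ acts on both factors by permuting the coordinates according to $\pi_a$. An element of
		a finite nilpotent group induces an automorphism of $p$-power order on each normal $p$-subgroup.
		So the order of $\pi_a$ is a power of $2$ and a power of $3$.
	\end{proof}
\end{lemma}

\section{Malcev nilpotency of $M(X,r)$ for finite solutions}\label{sec3}

We keep the setting of Section~\ref{sec2} and put $S=\{s\in M:\lambda_s=\id\}$. The operations $+$ and $\circ$
agree on $S$, and every idempotent of $\ov M$ is represented by elements of $S$. If $\ov s,\ov t$ are
idempotents with the same support, then $s$ divides a power of $t$ and conversely, by Lemma~\ref{lem:deep}. Hence
\begin{equation}\label{eq:band}
	\ov s\circ\ov t=\ov t\quad\text{and}\quad\ov t\circ\ov s=\ov s.
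\end{equation}

Adapting the notation of \cite{Nil}, for closed sets $P,Q$ we put
\[M_{PQ}=\{a\in M:\supp(a)=P=\lambda_a(Q)\}.\]
Each non-empty $M_{PP}$ is a semigroup, and so it meets $S$. Let $a\in M_{PQ}$ and $b\in M_{P'Q'}$, where
$|P|=|P'|$, and let $z\in M$. As $a\circ z\circ b=a+\lambda_a(z+\lambda_z(b))$, we have
\begin{equation}\label{eq:rule}
	\supp(a\circ z\circ b)=P\iff z\in A_Q\text{ and }\lambda_z(P')=Q,
\end{equation}
and in this case $a\circ z\circ b\in M_{PQ'}$.

We shall use the two conditions below. The second one is taken from \cite{Nil}.
\begin{itemize}
	\item[(SC)] Any two elements of $S$ with the same support have positive powers that commute.
	\item[(NC)] There are distinct sets $Y,Z$, each the support of an element of $S$, and $a,b\in A_{Y\cap Z}$
	such that $\lambda_b\lambda_a^{-1}$ interchanges $Y$ and $Z$.
\end{itemize}

\begin{theorem}\label{thm:finite}
	For a finite left non-degenerate solution $(X,r)$ the following statements are equivalent.
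	\begin{enumerate}
		\item $M=M(X,r)$ is Malcev nilpotent.
		\item The finite monoid $\ov M$ is Malcev nilpotent.
		\item All cancellative subsemigroups of $M$ are Malcev nilpotent, \textup{(SC)} holds and
		\textup{(NC)} does not hold.
	\end{enumerate}
	\begin{proof}
		$(2)\Rightarrow(1)$. Let $n$ be the class of $\ov M$. Choose $l\geq1$ such that $N=2^l$ works in
		Lemma~\ref{lem:deep} for all pairs $(Y,w_Y)$. Consider a Malcev sequence in $M$. For $i\geq n$ we have
		$x_i\equiv y_i$. So \eqref{eq:malcev} holds, and $x_i,y_i$ have a common support $Y_i$, with
		$Y_i\subseteq Y_{i+1}$. Hence there is an $i$ with $n\leq i\leq n+|X|l$ such that $Y_i=Y_{i+l}$.
		Call this set $Y$.

		Let $i\leq j<i+l$. By \eqref{eq:malcev}, $w_j\in A_Y$ and $\phi_j(Y)=Y$. Thus $x_j\circ z_{j+1}=x_j+w_j$
		belongs to $M_Y$ and has support $Y$. By Lemma~\ref{lem:orbits}, $\phi_j$ preserves $\deg_Y$, and
		therefore $\deg_Y(x_{j+1})=\deg_Y(y_{j+1})$. Moreover, \eqref{eq:malcev} shows inductively that $x_{i+l}$
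		and $y_{i+l}$ are sums of $2^l$ elements with support $Y$. So both are divisible by $w_Y$, and they
		are equal by Lemma~\ref{lem:separate}. Hence $M$ has class at most $n+(|X|+1)l$.

		$(1)\Rightarrow(3)$. The claim on subsemigroups is clear. Let $s,t\in S$ have support $Y$. After passing
		to powers, $\ov s$ and $\ov t$ are idempotent and $w_Y$ divides $s$ and $t$. Since $\ov M$ is nilpotent,
		\eqref{eq:band} forces $\ov s=\ov t$. So $s+t\equiv t+s$, and Lemma~\ref{lem:separate} gives $s+t=t+s$.
		This proves (SC).

		Suppose that (NC) holds, and put
		\[V=\lambda_a^{-1}(Y)=\lambda_b^{-1}(Z),\qquad W=\lambda_a^{-1}(Z)=\lambda_b^{-1}(Y).\]
		Take $s\in S$ with support $Y$. By Lemma~\ref{lem:deep}, $ks=a+p$ for some $k$ and $p\in A_Y$. The
		element $x_0=\lambda_a^{-1}(p+s)$ has support $V$, and $a\circ x_0=(k+1)s\in S$. So $x_0\in M_{VY}$.
		In the same way we find $y_0\in M_{WZ}$. Let $z_i=b$ for odd $i$ and $z_i=a$ for even $i$.
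		By \eqref{eq:rule}, the pair $(x_i,y_i)$ lies alternately in $M_{VY}\times M_{WZ}$ and in
		$M_{VZ}\times M_{WY}$. As $V\ne W$, we get $x_i\ne y_i$ for all $i$, a contradiction.

		$(3)\Rightarrow(2)$. By (SC) and \eqref{eq:band}, an idempotent of $\ov M$ is determined by its support.

		Let $H$ be a subgroup of $\ov M$. Its elements divide each other, so they have a common support $Y$.
		Considering squares, we see that the preimage of $H$ lies in $M_{YY}$. Let
		$T=\{a\in M:\ov a\in H\text{ and }w_Y\mid a\}$. This semigroup maps onto $H$, by Lemma~\ref{lem:deep}
		applied to high powers. By Lemma~\ref{lem:separate}, the map $a\mapsto(\ov a,\psi_Y(a))$ embeds $T$ in a
		group. So $T$ is cancellative, and thus $H$ is nilpotent.

		Suppose that $\ov M$ is not nilpotent. We use a periodic Malcev sequence, as in \cite{JS}. Since $\ov M$
		is finite, the pigeonhole principle gives a Malcev sequence in $M$ and $m\geq1$ such that
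		$\ov x_i=\ov x_{i+m}\ne\ov y_i=\ov y_{i+m}$ for all $i$. The supports of the $x_i$ increase and are
		periodic, so they all equal one set $V$. Likewise all $y_i$ have one support $W$. Each of $V,W$ contains
		an image of the other under $\Lambda$, so $|V|=|W|$. Let $x_0\in M_{VY}$ and $y_0\in M_{WZ}$. Applying
		\eqref{eq:rule} to the first two steps, we get $z_1,z_2\in A_{Y\cap Z}$ and
		\[\lambda_{z_1}(W)=Y,\quad\lambda_{z_1}(V)=Z,\quad\lambda_{z_2}(W)=Z,\quad\lambda_{z_2}(V)=Y.\]
		Furthermore, $z_2\circ x_0\in M_{YY}$ and $z_2\circ y_0\in M_{ZZ}$, so $Y$ and $Z$ are supports of elements
		of $S$. As (NC) fails, $Y=Z$ and $V=W$. Now \eqref{eq:rule} shows that, for all $j$,
		\[x_0\circ z_j,\ y_0\circ z_j\in M_{VV}\quad\text{and}\quad z_j\circ x_0,\ z_j\circ y_0\in M_{YY}.\]

		We omit the sign $\circ$ in $\ov M$. Let $e$ and $f$ be the idempotents with supports $V$ and $Y$.
		Every element of $\ov{M_{VV}}$ has $e$ as a power, so $H=e\ov{M_{VV}}$ is a group. Likewise, every
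		element of $\ov{M_{YY}}$ has $f$ as a power. The product defining $x_{2m}$ begins and ends with $x_0$,
		and $\ov x_{2m}=\ov x_0$. It follows that $\ov x_0=e\ov x_0f$. Similarly $\ov y_0=e\ov y_0f$. Writing
		$f=(\ov z_1\ov x_0)^k$ with $k\geq1$, we obtain $\ov y_0=h\ov x_0$, where
		$h=e\ov y_0\ov z_1(\ov x_0\ov z_1)^{k-1}\in H$. Let $(g_i,h_i)$ be the Malcev sequence in $H$ that starts
		with $(e,h)$ and has the middle terms $\ov x_0\ov z_i$. By induction, $\ov x_i=g_i\ov x_0$ and
		$\ov y_i=h_i\ov x_0$. As $H$ is nilpotent, $\ov x_i=\ov y_i$ for large $i$, a contradiction.
	\end{proof}
\end{theorem}

If $r$ is bijective, then every element of $A$ has a central multiple, by \eqref{eq:sigma}. So (SC) is
automatic, and $(1)\Leftrightarrow(3)$ is the criterion of \cite[Theorem 3.7]{Nil}. For bijective solutions
non-degeneracy need not be assumed at all.

\begin{proposition}\label{prop:bijective}
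	A finite bijective solution with Malcev nilpotent structure monoid is non-degenerate.
	\begin{proof}
		The braid relation gives $\lambda_x\lambda_y=\lambda_{\lambda_x(y)}\lambda_{\rho_y(x)}$. So the finite
		monoid generated by the maps $\lambda_x\colon X\to X$ is an image of $M$. Its minimal ideal $K$ is
		completely simple and contains no left or right zero semigroup with two elements. Hence $K$ is a group,
		and all its elements have the same image $Y\subseteq X$.

		The first coordinate of $r_1r_2\dotsm r_n(u_1,\dotsc,u_n,x)$ is $\lambda_{u_1}\dotsm\lambda_{u_n}(x)$.
		Since $r$ is bijective, the proportion of tuples in $X^{n+1}$ for which it lies in $Y$ is $|Y|/|X|$.
		On the other hand, it lies in $Y$ whenever $u_1\dotsm u_n$ contains, as a factor, a fixed word whose
		$\lambda$-maps multiply to an element of $K$. The proportion of such tuples tends to $1$ as $n$ grows.
		So $Y=X$. Thus the ideal $K$ consists of permutations, and all $\lambda_x$ are bijective. The argument
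		for the maps $\rho_x$ is symmetric.
	\end{proof}
\end{proposition}

\begin{corollary}\label{cor:decide}
	Let $(X,r)$ be a finite solution that is left non-degenerate, right non-degenerate or bijective. Then
	$M(X,r)$ is Malcev nilpotent if and only if all its finite quotients are. Moreover, there is an algorithm
	that decides from $(X,r)$ whether this is the case.
	\begin{proof}
		Conjugating $r$ by the flip of $X^2$ interchanges left and right and replaces $M$ by its opposite.
		The proof of Proposition~\ref{prop:bijective} shows that the structure monoid of a degenerate finite
		bijective solution has a finite quotient that is not nilpotent. So we may assume left non-degeneracy
		and apply Theorem~\ref{thm:finite}. The monoid $(\ov M,+)$ is finite and given by a finite presentation,
		so it can be computed by Todd--Coxeter enumeration. Then \eqref{eq:lambda} gives $(\ov M,\circ)$. By the
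		pigeonhole principle, a finite monoid $F$ is nilpotent if and only if it has class at most $|F|^2$.
	\end{proof}
\end{corollary}

The first example below shows that (SC) cannot be omitted. The second shows that the first assertion of
Corollary~\ref{cor:decide} fails for arbitrary finite solutions.

\begin{example}
	Let $|X|=2$ and $r(x,y)=(y,y)$. All $\lambda_x=\id$, so (NC) fails. The semigroup $M\setminus\{1\}$ is the
	direct product of $(\Z_{>0},+)$ and the right zero semigroup $X$. Thus its cancellative subsemigroups are
	commutative, but it is not nilpotent.
\end{example}

\begin{example}\label{ex:plactic}
	Let $X=\{u<b<a<v\}$. Put $r(a,b)=(u,v)$, and $r(x,y)=(\min(x,y),\max(x,y))$ for all other pairs. Up to
	conventions, this is Lebed's idempotent solution on the columns of the plactic monoid of rank two \cite{Le}.
	To check the braid relation, note that both sides move a letter $u$ to the front, or a letter $v$ to the
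	end, and apply $r$ to the other two letters. Among the remaining triples, both sides send $aab,aba$ to
	$uav$, send $abb,bab$ to $ubv$, and fix the rest. In multiplicative notation,
	\[M=\langle a,b,u,v\mid u,v\text{ are central},\ ab=uv\rangle.\]

	Setting $u=v=1$ maps $M$ onto the bicyclic monoid $B=\langle a,b\mid ab=1\rangle$. In $B$, the elements
	$x_i=a^{2^i}$ and $y_i=ba^{2^i+1}$ form a Malcev sequence with all $z_i=1$. So $M$ is not nilpotent.

	Nevertheless every finite quotient $F$ of $M$ is nilpotent. Indeed, let $e=(uv)^k$ be idempotent in $F$.
	In the finite monoid $eF$ the product $(ea)(eb)$ is a central unit, so $eF$ is commutative. In a Malcev
	sequence, $x_1$ and $y_1$ are products of the same letters with the same multiplicities. If $a$ or $b$ does
	not occur, then $x_1=y_1$. Otherwise some $a$ precedes some $b$ in $x_2$ and in $y_2$, so both are divisible
	by $uv$. Then $x_{k+2}=ex_{k+2}=ey_{k+2}=y_{k+2}$.

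	Also, all cancellative subsemigroups of $M$ are commutative. The map $u^kb^ia^jv^l\mapsto(b^ia^j,k+i,j+l)$
	embeds $M$ in $B\times\Z^2$. Hence $M$ inherits from $B$ Adian's identity
	$xyyx\,xy\,xyyx=xyyx\,yx\,xyyx$ \cite{Ad}, which cancels to $xy=yx$.
\end{example}

\begin{problem}
	Is Malcev nilpotency of $M(X,r)$ decidable for arbitrary finite solutions?
\end{problem}

\section{Multipermutation solutions and nilpotent derived racks}\label{sec4}

From now on $X$ may be infinite. We begin with a necessary condition for nilpotency.

\begin{proposition}\label{prop:orbits}
	Let $(X,r)$ be left non-degenerate and let $Y$ be a closed set with $\lambda_y(Y)=Y$ for all $y\in Y$.
	Assume that $M$ is nilpotent, or that $Y=X$ and $G$ is nilpotent. Then $\pi_y=\id$ for all $y\in Y$.
	\begin{proof}
		Since $a+y=a\circ\lambda_a^{-1}(y)$, we have $M_Y=A_Y$. Put $\Omega=\Omega(Y)$. Under either assumption,
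		the group $\Gamma=\gr(\psi_Y(M_Y))$ is nilpotent. It acts on $\Z^{(\Omega)}$ by affine isometries of the
		$\ell^1$-norm, and the orbit of $0$ contains $k\omega$ for all $k\geq0$ and $\omega\in\Omega$.

		A central element $(v,\pi)$ of $\Gamma$ moves all points of this orbit by the same distance. So
		$\|v+k(\pi(\omega)-\omega)\|=\|v\|$ for all $k$ and $\omega$, and hence $\pi=\id$. Centrality also implies
		that the coordinates of $v$ are constant on each orbit of $\Gamma$ on $\Omega$. Summing the coordinates
		over such an orbit is a homomorphism $\Gamma\to\Z$. Therefore the center of $\Gamma$ meets
		$[\Gamma,\Gamma]$ trivially. As $\Gamma$ is nilpotent, it is abelian. So all its elements have $\pi=\id$.
	\end{proof}
\end{proposition}

If $(X,r)$ is bijective and non-degenerate, then $G$ is a skew left brace, and $(G,+)$ is the group with the
same presentation as $A$; see \cite[Section 1]{Nil}. We write $[G,G]_+$ for the commutator subgroup of $(G,+)$.

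\begin{corollary}
	Let $(X,r)$ be a bijective non-degenerate solution with nilpotent structure group $G$. Then $[G,G]_+$ is an
	ideal and $G/[G,G]_+$ is a trivial left brace. If $X$ is finite, then $[G,G]_+$ is the torsion subgroup of
	$(G,\circ)$. If $r$ is involutive, then $r(x,y)=(y,x)$ for all $x,y\in X$.
	\begin{proof}
		The abelianization of $(G,+)$ is $\Z^{(\Omega(X))}$. By Proposition~\ref{prop:orbits}, the $\lambda$-maps
		act trivially on it. So the map $G\to\Z^{(\Omega(X))}$ is a homomorphism for both operations. If $X$ is
		finite, then its kernel is finite by \cite[Proposition 2.6]{Nil}. If $r$ is involutive, then $\Omega(X)=X$.
	\end{proof}
\end{corollary}

To obtain a sufficient condition we need two lemmas on racks. A rack is a set $R$ with permutations
$\sigma_v$, for $v\in R$, such that $\sigma_{\sigma_v(u)}=\sigma_v\sigma_u\sigma_v^{-1}$. Let $A(R)$ be the
monoid generated by $R$ subject to $u+v=v+\sigma_v(u)$. Two words represent the same element exactly when
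they are connected by the \emph{moves} $(u,v)\mapsto(v,\sigma_v(u))$ on adjacent letters and their inverses.
This is the Hurwitz action of the braid group. Accordingly we think of the letters as carried by
\emph{strands}, and of a move as interchanging two adjacent strands.

A strand carrying $u$ can cross a neighbor carrying $v$ in two ways. In an \emph{over-crossing} it keeps
its letter, and $v$ becomes $\sigma_u^{-1}(v)$ or $\sigma_u(v)$ according as the strand goes right or left.
In an \emph{under-crossing} $v$ is unchanged, and $u$ becomes $\sigma_v(u)$ or $\sigma_v^{-1}(u)$ according
as the strand goes right or left.

For a word $W$, let $H(W)$ be the group generated by the $\sigma_v$ with $v$ a letter of $W$. For $O\subseteq R$,
let $|W|_O$ be the number of letters of $W$ in $O$, counted with multiplicity. We say that $O$ \emph{meets} $W$
if $|W|_O>0$. Moves preserve $H(W)$ and keep the letter of each strand in its $H(W)$-orbit. So $H(a)$ is
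defined for $a\in A(R)$, and so is $|a|_O$ if $O$ is $H(a)$-invariant.

Until Theorem~\ref{thm:infinite}, assume that $\gr(\sigma_v:v\in R)$ is nilpotent of class at most $c$,
where $c\geq1$. A subgroup of a nilpotent group $H$ that maps onto $H/[H,H]$ equals $H$. Consequently,
\begin{equation}\label{eq:frattini}
	\text{if the same $H(W)$-orbits meet $W$ and $W'$, then $H(W')=H(W)$.}
\end{equation}

\begin{lemma}\label{lem:front}
	Let $W$ be a word and $O$ an $H(W)$-orbit with $|W|_O\geq c+1$. Any strand with letter in $O$ can be
	moved to the first position so that it carries any prescribed element of $O$.
	\begin{proof}
		Put $H=H(W)$ and $U=\gr(\sigma_v:v\in O)$, a normal subgroup of $H$. Let $D\subseteq O$ be the set of
		letters that the given strand $q$ can carry in the first position. We prove by induction on $k\geq1$, for
		all words and strands, that $|W|_O\geq k$ implies $\gamma_k(U)D=O$. The case $k=c+1$ is the lemma.

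		Let $k=1$. We may assume that $W=(u,v_2,\dotsc,v_N)$, with $q$ first. As long as only $q$ is moved, the
		other strands keep their order, and their letters change only by elements of $U$. So the cosets
		$\sigma_{v_i}U$ do not change. Move $q$ to the right end and back, with exactly one under-crossing.
		This applies to its letter an element of $\sigma_{v_i}^{\pm1}U$, where $i$ and the sign can be chosen
		freely. These cosets generate $H/U$, and so $UD=O$.

		Now let $|W|_O\geq k+1$. Take $u\in D$, and move $W$ to a word $(u,W')$ with $q$ first. Then
		$|W'|_O\geq k$, and $H(W')=H$ by \eqref{eq:frattini}. Let $v\in O$. By induction we may arrange that $W'$
		begins with some $v'\in\gamma_k(U)v$. Let $q$ cross under $v'$ and return over it. This shows that
		$\sigma_{v'}(u)\in D$. Alternatively, arrange that $W'$ begins with an element of $\gamma_k(U)\sigma_u(v)$,
		and let $q$ cross over it and return under it. This shows that $\sigma_{v''}^{-1}(u)\in D$ for some
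		$v''\in\gamma_k(U)v$. Both $\sigma_{v'}$ and $\sigma_{v''}$ lie in $\gamma_{k+1}(U)\sigma_v$. Hence
		$\gamma_{k+1}(U)D$ is invariant under $U$, and so it equals $UD=O$.
	\end{proof}
\end{lemma}

Let $C(R)$ be the group of permutations $\zeta$ of $R$ such that $\zeta\sigma_v=\sigma_v\zeta$ and
$\sigma_{\zeta(v)}=\sigma_v$ for all $v\in R$.

\begin{lemma}\label{lem:transfer}
	Let $W=(v_1,\dotsc,v_N)$ be a word.
	\begin{enumerate}
		\item Let $V$ be a word such that $|W|_O\geq|V|_O+c$ for each $H(W)$-orbit $O$ meeting $V$. Then $V$
		divides $W$ in $A(R)$.
		\item Let $P$ be a set of at least $c+2$ positions whose letters lie in one $H(W)$-orbit, and let
		$\zeta_1,\dotsc,\zeta_N\in C(R)$. Then $\zeta_1(v_1)+\dotsb+\zeta_N(v_N)\in A(R)$ is unchanged by even
		permutations of the $\zeta_i$ with $i\in P$.
	\end{enumerate}
	\begin{proof}
		(1) By Lemma~\ref{lem:front}, $W$ can be moved to a word $(u,W')$, where $u$ is the first letter of $V$.
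		We have $H(W')=H(W)$ by \eqref{eq:frattini}, and we continue by induction on the length of $V$.

		(2) For $\zeta,\eta\in C(R)$ we have $\zeta(u)+\eta(v)=\eta(v)+\zeta(\sigma_v(u))$. So the sum is unchanged
		if we apply moves to $W$ and keep each $\zeta_i$ attached to its strand. The map $\theta(v)=\sigma_v(v)$
		satisfies $\sigma_{\theta(v)}=\sigma_v$, commutes with every $\sigma_u$ and has the inverse
		$v\mapsto\sigma_v^{-1}(v)$. Thus $\theta\in C(R)$.

		Let $p,q\in P$ be distinct. Move the strand $p$ to the front, obtaining a word $(u,W')$.
		By \eqref{eq:frattini} and Lemma~\ref{lem:front}, the strand $q$ can be moved to the front of $W'$ so that
		it also carries $u$. Since $\zeta_p(u)+\zeta_q(u)=\zeta_q(u)+\zeta_p\theta(u)$, the sum is invariant under
		the bijective substitution $T_{pq}\colon(\zeta_p,\zeta_q)\mapsto(\zeta_q,\zeta_p\theta)$. For a third
		position $s\in P$, the substitution $T_{sq}^{-1}T_{pq}$ is
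		$(\zeta_p,\zeta_q,\zeta_s)\mapsto(\zeta_q,\zeta_s,\zeta_p)$. These $3$-cycles generate all even permutations.
	\end{proof}
\end{lemma}

For a bijective left non-degenerate solution, the maps $\sigma_x$ make $X$ a rack, the derived rack, and $A=A(X)$.

\begin{theorem}\label{thm:infinite}
	Let $(X,r)$ be a bijective left non-degenerate solution of any cardinality, and assume that
	$\Sigma=\gr(\sigma_x:x\in X)$ is nilpotent of class $c\geq0$. Then $M(X,r)$ is Malcev nilpotent if and only if
	\begin{equation}\label{eq:pairs}
		\lambda_x(y)\in\gr(\sigma_x,\sigma_y)\,y\qquad\text{for all }x,y\in X.
	\end{equation}
	In this case its class is at most $c+1+\lceil\log_2(c+1)\rceil$.
	\begin{proof}
		Assume that $M$ is nilpotent, and let $x,y\in X$. Let $Y$ be the smallest set that contains $x,y$ and is
		invariant under $\lambda_u^{\pm1}$ and $\sigma_u^{\pm1}$ for all $u\in Y$. It is closed, and $\Omega(Y)$ is
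		the set of orbits on $Y$ of $H=\gr(\sigma_u:u\in Y)$. By Proposition~\ref{prop:orbits}, every $\lambda_u$
		with $u\in Y$ preserves each of these orbits. Minimality gives $Y=Hx\cup Hy$. So the nilpotent group $H$ is
		generated by conjugates of $\sigma_x$ and $\sigma_y$, whence $H=\gr(\sigma_x,\sigma_y)$. As
		$\lambda_x(y)\in Hy$, we obtain \eqref{eq:pairs}.

		Conversely, assume \eqref{eq:pairs}. If $c=0$, then all $\sigma_x$ and $\lambda_x$ are trivial and $M$ is
		commutative. So let $c\geq1$.

		\emph{Step 1: counting letters.} We claim that
		\begin{equation}\label{eq:inner}
			\lambda_p(u)\in H(p+u)\,u\qquad\text{for all }p\in M,\ u\in X.
		\end{equation}
		Use induction on the length of $p$, and write $p=q\circ x=q+\lambda_q(x)$ with $x\in X$.
		By \eqref{eq:pairs} and \eqref{eq:conj}, $\lambda_p(u)$ lies in the orbit of $\lambda_q(u)$ under
		$\gr(\sigma_{\lambda_q(x)},\sigma_{\lambda_q(u)})$. By induction $\lambda_q(u)\in H(q+u)u$. So this group is
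		contained in $H(p+u)$, and the claim follows. Together with \eqref{eq:frattini} it gives
		\begin{equation}\label{eq:count}
			H(p\circ q)=H(p+q)\quad\text{and}\quad|p\circ q|_O=|p|_O+|q|_O
		\end{equation}
		for all $p,q\in M$ and all $H(p+q)$-invariant sets $O$. Fix a Malcev sequence in $M$. For $j\geq1$ we get
		$H(x_j)=H(y_j)$, and $|x_j|_O=|y_j|_O$ for every $H(x_j)$-invariant set $O$.

		\emph{Step 2: a tower of racks.} Put $\Sigma_j=\gamma_j(\Sigma)$, and let $X_j$ be the set of
		$\Sigma_j$-orbits on $X$; compare \cite{Da}. For $g\in\Sigma_j$ we have
		$\sigma_{g(v)}=g\sigma_vg^{-1}\in\Sigma_{j+1}\sigma_v$. So $X_j$ is a quotient rack of $X$, and $\Sigma_j$
		acts on $X_{j+1}$ through $C(X_{j+1})$. Note that $X_{c+1}=X$.

		The group $\Lambda=\gr(\lambda_x:x\in X)$ normalizes $\Sigma$, and so it acts on each rack $X_j$.
		By \eqref{eq:pairs} it acts trivially on $X_1$. Hence it acts trivially by conjugation on $\Sigma/\Sigma_2$,
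		and therefore on each $\Sigma_j/\Sigma_{j+1}$. Thus $\Lambda$ commutes with $\Sigma_j$ on $X_{j+1}$.

		Suppose that $\beta\in\Lambda$ acts trivially on $X_j$. On $X_{j+1}$ we then have
		$\sigma_{\beta(v)}=\sigma_v$, so $\beta$ commutes with $\Sigma$ there. Let $\alpha\in\Lambda$ and
		$u\in X_{j+1}$. Write $\alpha(u)=g(u)$ and $\beta(u)=\zeta(u)$ with $g\in\Sigma$ and $\zeta\in\Sigma_j$. Then
		\[\beta\alpha(u)=g\zeta(u)=\zeta g(u)=\zeta\alpha(u)=\alpha\beta(u).\]
		By induction, the group induced by $\Lambda$ on $X_{j+1}$ is nilpotent of class at most $j$. In particular,
		\begin{equation}\label{eq:agree}
			\lambda_{x_i}\text{ and }\lambda_{y_i}\text{ agree on }X_{j+1}\text{ for }i\geq j.
		\end{equation}

		\emph{Step 3: equality after adding a small element.} Call $h\in A$ \emph{small for} $a\in A$ if
		$H(h)\subseteq H(a)$ and
		\[|h|_O\leq c\max(|a|_O-1,0)\]
		for each $H(a)$-orbit $O$. The inequality then also holds for unions of orbits. We show that, for
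		$1\leq j\leq c+1$, there is an $h$, small for $x_j$, such that $x_j+h$ and $y_j+h$ have the same image
		in $A(X_j)$. For $j=1$ take $h=0$, because $A(X_1)$ is commutative and $\Lambda$ acts trivially on it.

		Suppose that $h$ has been found for some $j\leq c$. Put $a=x_j$, $b=y_j$, $w=w_j$, $\phi=\phi_j$ and
		$H=H(x_{j+1})$. By \eqref{eq:inner}, $\phi$ preserves every $H$-orbit that meets $a$. Let $e$ be a word with
		exactly $c$ letters in each of these orbits and no other letters, and put
		\[h'=\sigma_{w+\phi(b)}(h)+\phi(h)+e.\]
		All letters of $h'$ lie in $H$-orbits $O$ that meet $a$, and for these
		\[|h'|_O=2|h|_O+c\leq c(2|a|_O-1)\leq c(|x_{j+1}|_O-1).\]
		So $h'$ is small for $x_{j+1}$.

		Write $a+h=u_1+\dotsb+u_k$ with $u_t\in X$. Lifting a sequence of moves from $X_j$ to $X$, we get
		$b+h=\zeta_1(u_1)+\dotsb+\zeta_k(u_k)$ with $\zeta_t\in\Sigma_j$. In particular, $\sigma_a$ and $\sigma_b$
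		agree on $X_{j+1}$. By \eqref{eq:agree}, the equalities \eqref{eq:malcev} for $i=j$ hold in $A(X_{j+1})$.
		Using \eqref{eq:sigma}, we obtain in that monoid
		\begin{align*}
			x_{j+1}+h'&=(a+h)+w+\phi(b+h)+e=\sum_tu_t+w+\sum_t\zeta_t\phi(u_t)+e,\\
			y_{j+1}+h'&=(b+h)+w+\phi(a+h)+e=\sum_t\zeta_t(u_t)+w+\sum_t\phi(u_t)+e.
		\end{align*}
		Both elements arise from the word $W=(u_1,\dotsc,u_k,w,\phi(u_1),\dotsc,\phi(u_k),e)$ over $X_{j+1}$, with
		$w$ written out in letters, by applying elements of $C(X_{j+1})$ to some letters. The first equality
		shows that $H(W)$ is the group induced by $H$. For each $t$, the letters $u_t$ and $\phi(u_t)$ lie in one
		$H(W)$-orbit with $c$ letters of $e$. Apply Lemma~\ref{lem:transfer}(2) to a $3$-cycle on the positions of
		$u_t$, $\phi(u_t)$ and one of these letters of $e$. This transfers $\zeta_t$ from $\phi(u_t)$ to $u_t$ and
		changes nothing else. Doing so for all $t$, we see that the two elements are equal in $A(X_{j+1})$.

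		\emph{Step 4: removing the small element.} Now put $a=x_{c+1}$ and $b=y_{c+1}$. By Step 3, $a+h=b+h$ in $A$
		for some $h$ that is small for $a$. So $\sigma_a=\sigma_b$, and $\lambda_a=\lambda_b$ by \eqref{eq:agree}.
		Let $l=\lceil\log_2(c+1)\rceil$. The element $x_{c+1+l}$ is a product of $2^l\geq c+1$ factors from $\{a,b\}$,
		separated by elements $z_i$. Interchanging $a$ and $b$ gives $y_{c+1+l}$. We change one factor at a time.
		So it suffices to prove that $p\circ a\circ q=p\circ b\circ q$ whenever the products $p$ and $q$ together
		have at least $c$ factors from $\{a,b\}$.

		Put $v=\sigma_{\lambda_p(a)}(p)+\lambda_{p\circ a}(q)$. Then
		\[p\circ a\circ q=\lambda_p(a)+v\quad\text{and}\quad p\circ b\circ q=\lambda_p(b)+v.\]
		Let $O$ be an orbit of $H=H(p\circ a\circ q)$. By \eqref{eq:inner} and \eqref{eq:count}, we have
		$|\lambda_p(a)|_O=|a|_O$ and $|v|_O=|p|_O+|q|_O\geq c|a|_O$. Hence $H(v)=H$ by \eqref{eq:frattini}. If $O$
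		meets $\lambda_p(h)$, then
		\[|\lambda_p(h)|_O+c=|h|_O+c\leq c|a|_O\leq|v|_O.\]
		By Lemma~\ref{lem:transfer}(1), $v=\lambda_p(h)+v'$ for some $v'\in A$. Therefore
		\[p\circ a\circ q=\lambda_p(a+h)+v'=\lambda_p(b+h)+v'=p\circ b\circ q.\qedhere\]
	\end{proof}
\end{theorem}

The retract of a bijective non-degenerate solution is the quotient solution obtained by identifying $x$ and
$y$ when $\lambda_x=\lambda_y$ and $\rho_x=\rho_y$ \cite[Lemma 4.1]{Nil}. The solution is a multipermutation
solution of level $m$ if $m$ is the least number of retractions that leads to a single point.

\begin{corollary}
	Let $(X,r)$ be a multipermutation solution of level $m$ and of any cardinality. Then $M(X,r)$ is Malcev
	nilpotent if and only if \eqref{eq:pairs} holds, and then its class is at most $m+1+\lceil\log_2(m+1)\rceil$.
	\begin{proof}
		Elements with the same image in the retract have the same $\sigma$-map; see the proof of
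		\cite[Corollary 4.2]{Nil}. So if $g\in\Sigma$ acts trivially on the retract, then
		$g\sigma_xg^{-1}=\sigma_{g(x)}=\sigma_x$ for all $x$. Hence $\Sigma$ is a central extension of the
		corresponding group of the retract. By induction it has class at most $m$, and
		Theorem~\ref{thm:infinite} applies.
	\end{proof}
\end{corollary}

In level one, $r(x,y)=(f(y),g(x))$ for commuting permutations $f$ and $g$, and \eqref{eq:pairs} says that $f$
preserves every orbit of $\gr(fg)$. For finite $X$ this is the criterion of \cite[Proposition 3.10]{Nil}.
We close with examples on the scope of Theorem~\ref{thm:infinite}.

\begin{example}
	Let $X$ be a group and $r(x,y)=(y,y^{-1}xy)$. Then \eqref{eq:pairs} holds, $\Sigma$ is the group of inner
	automorphisms of $X$, and $M$ maps onto $X$. If $X$ has class $c+1$, then $\Sigma$ has class $c$ and $M$ has
	class at least $c+1$. So the bound is optimal up to the logarithmic term. If $X$ is not nilpotent, then
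	neither is $M$, so the hypothesis on $\Sigma$ cannot be omitted.
\end{example}

\begin{example}
	Let $X=\Z/4\Z$ and $r(x,y)=(-y,x+2y)$. Here $\sigma_y(x)=2y-x$ and $\Sigma$ is abelian. Since
	$\lambda_1(1)=3$ and $\sigma_1(1)=1$, condition \eqref{eq:pairs} fails. So $M$ is not nilpotent, contrary
	to what is stated in \cite[Example 3.12]{Nil}. One can also see this directly. The letters $1$ and $3$
	generate a submonoid with the single defining relation $1\circ1=3\circ3$, and this monoid maps onto the
	infinite dihedral group.
\end{example}

For solutions with all $\rho_x=\id$, the bound $c+2$ holds by \cite[Proposition 2.2]{Nil}.

\begin{problem}
	Can the logarithmic term in Theorem~\ref{thm:infinite} be replaced by a constant?
\end{problem}

\end{document}
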